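\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defs}[lemma]{Definitions}
\newtheorem{question}[lemma]{Question}
\newtheorem{subsec}[lemma]{}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\PGU}{\mathbf{PGU}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\TA}{\mathbf{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
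\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\lgg}{\mathfrak{g}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}

\title{Cayley groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20G15, 14E07, 14L30}
\keywords{Linear algebraic group, Cayley group, bad characteristic, Weyl group, equivariant birational isomorphism}

\begin{document}

\begin{abstract}
We determine the absolutely simple groups, over an arbitrary field of positive characteristic, that are equivariantly birationally isomorphic to their Lie algebras. We do the same for semisimple groups over separably closed fields and over all fields of characteristic $3$. The answer depends on the characteristic: a group of type $\GG_2$ has this property if and only if the characteristic is $3$.
\end{abstract}

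\maketitle

\section{Introduction}

Let $K$ be a field and $G$ a connected reductive $K$-group. The group $G$ acts on itself by conjugation and on $\lgg=\Lie(G)$ by the adjoint representation.

\begin{defs}[\cite{LPR}]
The group $G$ is \emph{Cayley} if these two $G$-varieties are equivariantly birationally isomorphic over $K$. It is \emph{stably Cayley} if $G\times\G_m^r$ is Cayley for some $r\ge0$.
\end{defs}

The published classifications assume characteristic $0$. The simple Cayley groups over an algebraically closed field were found by Lemire, Popov and Reichstein \cite{LPR}. Their list rests on Popov's theorem that $\SL_3$ is Cayley and on Iskovskikh's theorem \cite{Isk} that $\GG_2$ is not. The stably Cayley simple and semisimple groups over nonclosed fields were found in \cite{BKLR} and \cite{BK}. Borovoi and Dolgachev \cite{B} settled the Cayley property for real groups of rank at most $2$. In positive characteristic, \cite[\S\,2 and Appendix B]{B} gives examples. It covers the classical Cayley transform and most of the groups $\PGL_n$, and shows that $\PGL_2$ is not Cayley in characteristic $2$.

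We give the classification in positive characteristic, with no assumption on the field. The \emph{discriminant algebra} of a group of type $\TA_n$, $n\ge2$, is the quadratic \'etale $K$-algebra defined by the Galois action on its Dynkin diagram.

\begin{theorem}\label{thm:1}
Let $G$ be an absolutely simple group over a field $K$ of characteristic $p>0$. Then $G$ is Cayley if and only if one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $G$ is an inner form of $\PGL_n$, $n\ge3$;
\item $G$ is an outer form of $\PGL_n$, with $n\ge5$ odd;
\item $p\ne2$, and $G$ is a form of $\SO_n$ $(n=3$ or $n\ge5)$ or of $\Sp_{2n}$ $(n\ge1)$;
\item $p\ne3$, and $G$ is a form of $\SL_3$ with discriminant algebra $K[t]/(t^2+t+1)$;
\item $p=3$, and $G$ is any form of $\SL_3$, $\PGL_3$ or $\GG_2$.
\end{enumerate}
The group $G$ is stably Cayley but not Cayley if and only if either it is of type $\TA_2$ and not in this list, or it is of type $\GG_2$ and $p\ne2,3$. In these cases $G\times\G_m$ is Cayley.
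\end{theorem}

Thus Iskovskikh's theorem fails in characteristic $3$. In fact, in this characteristic the two notions of Definitions 1.1 agree for all semisimple groups.

\begin{theorem}\label{thm:2}
Let $G$ be a semisimple group over a field $K$ of characteristic $p>0$.
\begin{enumerate}[\upshape(i)]
\item $G$ is stably Cayley if and only if $G\simeq\prod_i R_{K_i/K}G_i$, where $K_i/K$ is finite and separable, and each $G_i$ is either an absolutely simple stably Cayley $K_i$-group or, if $p\neq2$, a form of $\SO_4$.
\item If $p=3$ and $G$ is stably Cayley, then $G$ is Cayley.
\item Assume that $G$ is stably Cayley and of inner type, and that $t^2+t+1$ splits in $K$. (The last two conditions hold if $K$ is separably closed.) Then $G$ fails to be Cayley if and only if $p\ne3$, the group $G$ has a factor of type $\GG_2$, and the Weyl group of $G$ contains $-1$.
\end{enumerate}
\end{theorem}

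\begin{remark}
The proofs also work for $p=0$. They then recover the theorems of Iskovskikh and Dolgachev without elementary links, and answer Questions 1.4 and 1.5 of \cite{B} affirmatively.
\end{remark}

For $p\ne3$ the classification of semisimple Cayley groups over a general field remains incomplete, and nothing is claimed here about tori. The first case that we could not decide is the following.

\begin{question}
Let $G_1$ and $G_2$ be $K$-groups of type $\TA_2$ that are not Cayley. Can $G_1\times G_2$ be Cayley?
\end{question}

The paper is arranged as follows. Section \ref{sec:prelim} reduces the problem to a maximal torus. Section \ref{sec:easy} restricts the list of candidates and treats cases (a) and (c). Section \ref{sec:pgu} treats case (b). Section \ref{sec:rank2} deals with the types $\TA_2$ and $\GG_2$ and completes the proof of Theorem \ref{thm:1}. Theorem \ref{thm:2} is proved in Section \ref{sec:ss}.

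\section{Preliminary remarks}\label{sec:prelim}

For varieties with an action of a group that is clear from the context, $X\sim Y$ means that $X$ and $Y$ are equivariantly birationally isomorphic over $K$. Unless we say otherwise, the action on a factor $\A^n$ is trivial.

\begin{remark}[{\cite[\S\,2]{B}}]\label{rem:basic}
In every characteristic, the class of Cayley groups is closed under products, field extensions, separable Weil restrictions and inner twisting. If $p\ne2$, the classical Cayley transform shows that $\Sp_{2n}$ is Cayley, and that $\SO(q)$ is Cayley for every nondegenerate quadratic form $q$.
\end{remark}

The next lemma is the usual ``no-name lemma''. It is Galois descent for vector spaces, applied to $K(Y)/K(Y)^W$, and so holds in every characteristic.

\begin{lemma}\label{lem:noname}
Let a finite group $W$ act faithfully on an integral $K$-variety $Y$. Over a dense open subset of $Y$, every $W$-equivariant vector bundle of rank $n$ is isomorphic to $Y\times\A^n$. \qed
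\end{lemma}

Let $T\subset G$ be a maximal $K$-torus with normalizer $N$. Put $\lt=\Lie(T)$ and $W=N/T$; this is a finite \'etale $K$-group. In characteristic $0$ the following criterion is \cite[Corollary 6.5]{BKLR}.

\begin{proposition}\label{prop:torus}
A reductive group $G$ over any field is Cayley if and only if $T\sim\lt$ as $W$-varieties.
\end{proposition}

\begin{proof}
Let $\varphi\colon G\dashrightarrow\lgg$ be an equivariant birational isomorphism. It restricts to an isomorphism $O\to O'$ of dense $G$-stable open subsets. The conjugates of $T$ are dense in $G$, so $O$ meets $T$. The schemes of $T$-fixed points in $G$ and $\lgg$ are $T$ and $\lt$. Hence $\varphi$ induces a $W$-isomorphism $O\cap T\to O'\cap\lt$.

Conversely, assume that $T\sim\lt$. Then the $G$-varieties $G\times^NT$ and $G\times^N\lt$ are birationally isomorphic. It suffices to show that the natural $G$-morphisms
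\[
G\times^NT\to G\qquad\text{and}\qquad G\times^N\lt\to\lgg
\]
are birational. For this we may assume that $K$ is algebraically closed.

Since $W$ acts faithfully on $T$, it acts faithfully on $\lt$. The reflection in a root $\alpha$ acts on $\lt$ by $x\mapsto x-d\alpha(x)\,d\alpha^\vee(1)$, so $d\alpha\ne0$. Therefore the open set $\lt^\circ\subset\lt$ on which no $d\alpha$ vanishes is nonempty.

Let $x\in\lt^\circ$. We have $[\lgg,x]+\lt=\lgg$, so the second morphism is \'etale at $[1,x]$. The kernel of $\operatorname{ad}x$ is $\lt$, so the stabilizer of $x$ has identity component $T$. If $[g,x']$ maps to $x$, then $gTg^{-1}$ fixes $x$. Hence $g\in N$ and $[g,x']=[1,x]$. By equivariance the morphism is \'etale and injective on $G\times^N\lt^\circ$, so it is an open immersion there. For the first morphism, argue in the same way with the elements $x\in T$ such that $\alpha(x)\ne1$ for all roots $\alpha$.
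\end{proof}

\section{Necessary conditions and the easy cases}\label{sec:easy}

A lattice $M$ over a finite group $\Pi$ is \emph{quasi-permutation} if there is an exact sequence $0\to M\to P\to P'\to0$ with permutation lattices $P$ and $P'$. We use the following published results.

\begin{subsec}\label{known}
(1) Let $\Pi$ act faithfully on a field $E$ of any characteristic. Then $E(M)^\Pi$ is stably rational over $E^\Pi$ if and only if $M$ is quasi-permutation \cite[Theorem 1.7]{Len}.

(2) In characteristic $0$, a reductive group is stably Cayley if and only if the character lattice of a maximal torus is quasi-permutation for the group generated by the Weyl group and the Galois group \cite[Theorem 1.3]{BKLR}.

(3) In characteristic $0$, a semisimple group is stably Cayley if and only if it is a direct product of Weil restrictions of groups from the following list (\cite{BK} and \cite[Theorem 1.4]{BKLR}):
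\begin{equation}\label{list}
\begin{gathered}
\text{forms of }\SL_3,\ \GG_2,\ \SO_n\ (n\ge3),\ \Sp_{2n}\ (n\ge1),\ \PGL_n\ (n\ge3\text{ odd});\\
\text{inner forms of }\PGL_n\ (n\ge4\text{ even}).
\end{gathered}
\end{equation}
\end{subsec}

\begin{proposition}\label{prop:nec}
A stably Cayley semisimple group $G$ over any field is a direct product of separable Weil restrictions of groups from the list \eqref{list}. If $p=2$, only forms of $\SL_3$ and of $\PGL_n$, $n\ge3$, can occur.
\end{proposition}

\begin{proof}
The hypothesis and the conclusion are unchanged by inner twisting. So we may assume that $T$ lies in a Borel $K$-subgroup. Let $K'$ be the splitting field of $T$ and $M$ its character lattice. Put $\Gamma=\Gal(K'/K)$ and $\Pi=W(K')\rtimes\Gamma$.

By Proposition \ref{prop:torus} we have $T\times\G_m^r\sim\lt\times\A^r$ for some $r$. In particular $W$ acts faithfully on $\lt$, and $\Pi$ acts faithfully on the field $E=K'(\lt)$. Extending scalars to $E$, we obtain a $\Pi$-isomorphism of fields
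\[
E(M\oplus\Z^r)\simeq E(\lt\times\A^r)
\]
over $E$. By Galois descent for vector spaces, the right-hand side is generated over $E$ by algebraically independent $\Pi$-invariant elements. By \ref{known}(1), the lattice $M$ is quasi-permutation.

Choose a field of characteristic $0$ that has a Galois extension with group $\Gamma$. Over it there is a quasi-split group $G_0$ with the same based root datum and the same $\Gamma$-action as $G$. By \ref{known}(2) the group $G_0$ is stably Cayley, so it decomposes as in \ref{known}(3). The existence of such a decomposition is a property of the based root datum with its $\Gamma$-action. Hence $G$ decomposes in the same way.

Now let $p=2$. The Weyl groups of $\GG_2$, $\SO_{2n+1}$ and $\Sp_{2n}$ contain $-1$, which acts trivially on $\lt$. The Weyl group of $\SO_{2n}$, $n\ge2$, contains the change of two signs in the cocharacter lattice $\Z^n$, which also acts trivially on $\lt$. Since $W$ acts faithfully on $\lt$, none of these groups occurs.
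\end{proof}

\begin{proposition}\label{prop:classical}
If $p\ne2$, all forms of $\SO_n$, $n\ge3$, and of $\Sp_{2n}$ are Cayley.
\end{proposition}

\begin{proof}
Each of them is an inner form of some $\SO(q)$ or of $\Sp_{2n}$, so Remark \ref{rem:basic} applies.
\end{proof}

The next proposition is proved in \cite{B}, except when $p=2$ and $n\equiv2\pmod4$. For that case \cite[Remark B.4]{B} gives only an indication. The following argument covers all cases at once.

\begin{proposition}\label{prop:pgl}
For $n\ge3$, all inner forms of $\PGL_n$ are Cayley.
\end{proposition}

\begin{proof}
We may assume that the group is split. Then $W=\Sym_n$, the torus $T$ is open in $\PP(K^n)$, and $\lt=K^n/K\mathbf1$, where $\mathbf1=(1,\dots,1)$. Since $n\ge3$, the standard basis vectors define $n$ distinct points of $\PP(\lt)$. Hence $\Sym_n$ acts faithfully on $\PP(\lt)$.

Projection from $[\mathbf1]$ makes $\PP(K^n)\setminus\{[\mathbf1]\}$ an equivariant line bundle over $\PP(\lt)$. The blow-up of $\lt$ at the origin is another such bundle. By Lemma \ref{lem:noname} we have $T\sim\PP(\lt)\times\A^1\sim\lt$, and Proposition \ref{prop:torus} applies.
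\end{proof}

\section{The groups $\PGU_n$}\label{sec:pgu}

\begin{subsec}\label{setup}
Let $L$ be a quadratic \'etale $K$-algebra. Every form of $\PGL_n$ with discriminant algebra $L$ is an inner form of the group $\PGU_{n,L}$ of the Hermitian form $\sum x_i\bar x_i$. Put $U=R_{L/K}\G_m/\G_m$. We identify $U$ with the norm one torus of $L$ by $a\mapsto a/\bar a$. For the diagonal torus of $\PGU_{n,L}$ we have
\[
T=U^n/U,\qquad \lt\simeq K^n/K\mathbf1,\qquad W=\Sym_n,
\]
where the Galois group acts trivially on $W$.

Regard $L$ as a plane over $K$. Then $U$ is a subgroup of $\PGL_2$, and it has a dense orbit on $\PP^1=\PP(L)$ isomorphic to $U$. The complement of this orbit consists of two conjugate fixed points $z,\bar z\in\PP^1(L)$. Put
\[
Q_L=R_{L/K}\PP^1.
\]
The map $g\mapsto g^{-1}z$ identifies $U\backslash\PGL_2$ with an open subset of the rational surface $Q_L$.

Let $Y_n\subset(\PP^1)^n$ be the variety of $n$-tuples of distinct points, and let $\G_a\subset\PGL_2$ be the group of translations. Then
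\begin{equation}\label{quotients}
T\sim U\backslash Y_n,\qquad \lt\sim\G_a\backslash Y_n
\end{equation}
as $\Sym_n$-varieties.
\end{subsec}

\begin{proposition}\label{prop:pgu}
For odd $n\ge5$, all forms of $\PGL_n$ are Cayley.
\end{proposition}

The parity of $n$ plays the same role here as in the work of Florence and Reichstein on forms of $\overline M_{0,n}$ \cite{FR}.

\begin{proof}
The morphism $Y_n\to M_{0,n}=\PGL_2\backslash Y_n$ is an $\Sym_n$-equivariant $\PGL_2$-torsor. The group $\Sym_n$ acts faithfully on $M_{0,n}$. Indeed, since $n\geq5$, a nontrivial kernel would contain the cycle $(123)$, and this cycle changes the cross-ratio of the first four points.

The generic fiber therefore descends to a $\PGL_2$-torsor over the field $K(M_{0,n})^{\Sym_n}$. On the associated conic the marked points define a divisor of odd degree $n$. Hence the conic is split and the torsor is trivial. This means that
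\[
Y_n\sim\PGL_2\times M_{0,n}
\]
as $(\PGL_2\times\Sym_n)$-varieties, where each group acts only on its own factor. By \eqref{quotients},
\[
T\sim(U\backslash\PGL_2)\times M_{0,n},\qquad \lt\sim(\G_a\backslash\PGL_2)\times M_{0,n}.
\]
The surface $U\backslash\PGL_2$ is $K$-rational by \S\,\ref{setup}, and $\G_a\backslash\PGL_2$ is $K$-rational by the Bruhat decomposition. Thus $T\sim\lt$. We conclude by Proposition \ref{prop:torus} and Remark \ref{rem:basic}.
\end{proof}

\section{The groups of types $\TA_2$ and $\GG_2$}\label{sec:rank2}

\begin{subsec}\label{model}
Take $n=3$ in \S\,\ref{setup}. Embed $\Sym_3$ in $\PGL_2(K)$ as the group permuting $0,1,\infty$. It acts on $\PP^1$, and hence on $Q_L$. Let $\iota$ be the involution of $Q_L$ induced by the conjugation of $L$. Over a separable closure $K^s$ we have $Q_L=\PP^1\times\PP^1$. There $\Sym_3$ acts diagonally and $\iota$ exchanges the factors.

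The map $g\mapsto(g0,g1,g\infty)$ identifies $\PGL_2$ with $Y_3$, and $\Sym_3$ then acts by right translations. The inversion of $U$ is induced by the conjugation of $L$. This is an element of $\PGL_2(K)$ that exchanges $z$ and $\bar z$. So \eqref{quotients} gives
\[
T=U^3/U\sim Q_L
\]
as $(\Sym_3\times\langle\iota\rangle)$-varieties, where $\iota$ acts on $T$ by inversion.

The line $\PP(\lt)$ is $\Sym_3$-isomorphic to our $\PP^1$, because it contains three rational points permuted by $\Sym_3$. Apply Lemma \ref{lem:noname} to the tautological bundle and the group $\Sym_3$. The resulting trivialization is linear on the fibers, so it commutes with $\iota=-1$. We obtain
\begin{equation}\label{linear}
\lt\sim\PP^1\times\A^1_-.
\end{equation}
Here $\Sym_3$ acts only on $\PP^1$, and $\iota$ acts only on the affine line $\A^1_-$, by $-1$.

Up to inner twisting, there are three kinds of groups of types $\TA_2$ and $\GG_2$. As in \cite[\S\,5]{B}, each of them has $T$ as a maximal torus. Their Weyl groups are the following subgroups of $\Sym_3\times\langle\iota\rangle$:
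\begin{itemize}
\item $W=\Sym_3$ for $\PGU_{3,L}$;
\item $W\simeq\Sym_3$, with each odd permutation multiplied by $\iota$, for $\SU_{3,L}$;
\item $W=\Sym_3\times\langle\iota\rangle$, with $L=K\times K$, for the split group $\GG_2$.
\end{itemize}
In the second case $T$ is identified with the diagonal torus of $\SU_{3,L}$ by
\[
[x_1,x_2,x_3]\mapsto(x_2/x_3,\ x_3/x_1,\ x_1/x_2).
\]
By Proposition \ref{prop:torus}, we have to decide whether $Q_L\sim\PP^1\times\A^1_-$ as $W$-varieties.
\end{subsec}

\begin{proposition}\label{prop:three}
If $p=3$, all groups of types $\TA_2$ and $\GG_2$ are Cayley.
\end{proposition}

\begin{proof}
Choose the coordinate $t$ on $\PP^1$ so that the three marked points are $0,1,-1$. Since $p=3$, the group $\Sym_3$ then acts by the affine maps $t\mapsto\pm t+c$, where $c\in\mathbb F_3$.

Write $L=K[\delta]$ with $\delta^2\in K^\times$, and use the coordinates $t=u+\delta v$ on $Q_L$. The group $\Sym_3$ acts by $(u,v)\mapsto(\pm u+c,\pm v)$, with the same sign in both places. The involution $\iota$ acts by $(u,v)\mapsto(u,-v)$. The function $v'=(u^3-u)v$ is $\Sym_3$-invariant and changes sign under $\iota$. Hence $(u,v)\mapsto(u,v')$ is a birational isomorphism $Q_L\dashrightarrow\PP^1\times\A^1_-$, equivariant for the whole group $\Sym_3\times\langle\iota\rangle$.
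\end{proof}

\begin{subsec}\label{characters}
Assume now that $p\ne3$. Let $C\subset W$ be the subgroup of order $3$, and put $\calG=W\times\Gal(K^s/K)$. The fixed points of $C$ on $\PP^1$ are the two roots $\omega,\omega'$ of $t^2-t+1$. Define characters
\[
\kappa,\eta\colon\calG\to\{\pm1\}
\]
as follows: $\kappa$ gives the action on $\{\omega,\omega'\}$, and $\eta$ gives the action on the two factors of $Q_L$. Write $\chi_L$ and $\chi_3$ for the Galois characters of $L$ and of $K[t]/(t^2+t+1)$. Then $\kappa=\sgn\cdot\chi_3$, so $\kappa\neq1$. In the three cases of \S\,\ref{model}, the character $\eta$ is respectively
\[
\chi_L,\qquad \sgn\cdot\chi_L,\qquad\text{the projection onto }\langle\iota\rangle.
\]
Thus $\eta=1$ exactly for $\PGL_3$, and $\eta=\kappa$ exactly for $\SU_{3,L}$ with $\chi_L=\chi_3$.
\end{subsec}

\begin{proposition}\label{prop:notthree}
Let $p\ne3$. A group of type $\TA_2$ or $\GG_2$ is Cayley if and only if $\eta=1$ or $\eta=\kappa$.
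\end{proposition}

For the ``only if'' part we use an invariant of the fixed locus of $C$. It is an elementary variant of the Burnside symbols of Kresch and Tschinkel \cite{KT}. Such symbols were used in \cite{HKT} to reprove Iskovskikh's theorem in characteristic $0$.

\begin{subsec}
Assume that $K$ is perfect. Let $X$ be a smooth projective geometrically integral $W$-surface on which $C$ acts nontrivially. Since $p\ne3$, the fixed locus of $C$ on $X_{K^s}$ is smooth. It consists of disjoint curves and of isolated points. At an isolated fixed point, a generator of $C$ has tangent eigenvalues $(\lambda,\lambda)$ or $(\lambda,\lambda^{-1})$, where $\lambda$ is a primitive cube root of unity. We call the point \emph{scalar} in the first case and \emph{mixed} in the second.

Let $\calC(X)$ be the finite $\calG$-set whose elements are
\begin{itemize}
\item the irreducible fixed curves,
\item the scalar points,
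\item the pairs formed by a mixed point and one of its two tangent eigenlines.
\end{itemize}
Let $\nu(X)\in\Z/2\Z$ be the parity of the number of $\calG$-orbits of length $4$ in $\calC(X)$.
\end{subsec}

\begin{lemma}\label{lem:nu}
The number $\nu(X)$ is a $W$-equivariant birational invariant.
\end{lemma}

\begin{proof}
An equivariant birational map of smooth projective surfaces over a perfect field is a composition of blow-ups of $\calG$-orbits and their inverses. So let $X'\to X$ be the blow-up of an orbit $B$. Since $C$ is normal in $\calG$, all the points of $B$ are of the same kind.

If the points of $B$ are not fixed by $C$, then $\calC(X')=\calC(X)$.

If they are scalar, each is replaced by its exceptional curve, which is fixed pointwise. So $\calC(X')\simeq\calC(X)$.

If they are mixed, each exceptional curve contains two fixed points, one for each eigenline. At the point corresponding to the eigenvalue $\lambda$, the new eigenvalues are $\lambda$ and $\lambda^{-1}/\lambda=\lambda$. Both points are scalar, and again $\calC(X')\simeq\calC(X)$.

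Finally, suppose that the points of $B$ lie on fixed curves, so that the eigenvalues are $(1,\lambda)$. The fixed curves are replaced by their strict transforms. Each exceptional curve contains one further fixed point, with eigenvalues $(\lambda,\lambda^{-1})$. One of its eigenlines is tangent to the exceptional curve and the other is not. Hence
\[
\calC(X')\simeq\calC(X)\sqcup B\sqcup B.
\]
In all four cases $\nu(X')=\nu(X)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:notthree}]
The case $\eta=1$ is covered by Proposition \ref{prop:pgl}.

Let $\eta=\kappa$. Use the coordinate $x=(t-\omega)/(t-\omega')$ on $\PP^1_{K^s}$. The group $C$ multiplies $x$ by cube roots of unity. The transposition $t\mapsto1-t$ sends $x$ to $x^{-1}$, and a Galois element $\gamma$ sends $x$ to $x^{\kappa(\gamma)}$. Let $x_1,x_2$ be the corresponding coordinates on $Q_L$ over $K^s$.

Since $\eta=\kappa$, an element of $\calG$ inverts the coordinate exactly when it exchanges the factors. Hence the $K^s$-span of $x_1$ and $x_2^{-1}$ is $\calG$-stable. These two functions generate the function field. By Galois descent, $Q_L$ is $W$-birationally isomorphic to a faithful two-dimensional $K$-representation of $W\simeq\Sym_3$. For $p\ne3$ there is only one such representation, so it is $\lt$. Thus the group is Cayley.

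Now let $\eta\ne1,\kappa$. Then $(\eta,\kappa)$ maps $\calG$ onto $\{\pm1\}^2$. We may replace $K$ by its perfect closure, which does not change $\calG$ or the two characters.

Compactify \eqref{linear} to $\PP^1\times\PP^1$. The fixed locus of $C$ on this surface consists of the two fibers over $\omega$ and $\omega'$, so $\nu=0$.

On $Q_L$ the points $(\omega,\omega)$ and $(\omega',\omega')$ are scalar, and the points $(\omega,\omega')$ and $(\omega',\omega)$ are mixed. An eigenline at a mixed point is determined by the factor to which it is tangent, together with the coordinate of the point in that factor. So $\calG$ permutes these four eigenlines through $(\eta,\kappa)$, and therefore transitively. Hence $\nu(Q_L)=1$. By Lemma \ref{lem:nu} the group is not Cayley.
\end{proof}

In characteristic $0$ the next result was proved with $\A^2$ in place of $\A^1$ in \cite{LPR} and \cite{B}. For $\GG_2$ over $\mathbb C$, the improvement to $\A^1$ is due to B\"ohning, Graf von Bothmer and Tschinkel \cite{BBT}; see also \cite[\S\,5]{CTZ}.

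\begin{proposition}\label{prop:gm}
In the three cases of \S\,\ref{model}, except for $\GG_2$ with $p=2$, we have $T\times\A^1\sim\lt\times\A^1$ as $W$-varieties.
\end{proposition}

\begin{proof}
Consider $Q_L\times\PP^1$, where $W$ acts on $\PP^1$ through $\Sym_3$. This $\PP^1$ is the projectivization of a representation $V$ of $\Sym_3$. Since $W$ acts faithfully on $Q_L$, Lemma \ref{lem:noname} gives
\[
Q_L\times\PP^1\sim Q_L\times\A^1\sim T\times\A^1.
\]

Now apply Lemma \ref{lem:noname} to the $\Sym_3$-bundle $V\times\PP^1$ over $\PP^1$. We obtain a rational map $g\colon\PP^1\dashrightarrow\PGL_2$ such that $g(\sigma t)\sigma=g(t)$ for all $\sigma\in\Sym_3$. The birational automorphism $(y,t)\mapsto(g(t)y,t)$ of $Q_L\times\PP^1$ commutes with $\iota$. It transforms the diagonal action of $\Sym_3$ into the action on the second factor alone. Hence
\[
Q_L\times\PP^1\sim L\times\PP^1,
\]
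where $\Sym_3$ acts only on $\PP^1$, and $\iota$ acts only on the plane $L$, by conjugation.

If $p\ne2$, then $L\simeq\A^1\times\A^1_-$, and we conclude by \eqref{linear}. If $p=2$, then $W\simeq\Sym_3$ acts faithfully on $\PP^1$. In this case Lemma \ref{lem:noname} shows that both $L\times\PP^1$ and $\lt\times\A^1$ are equivalent to $\PP^1\times\A^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The groups in (a)--(e) are Cayley by Propositions \ref{prop:pgl}, \ref{prop:pgu}, \ref{prop:classical}, \ref{prop:notthree} and \ref{prop:three}, respectively.

Let $G$ be absolutely simple, stably Cayley and not in this list. By Proposition \ref{prop:nec} we have $p\ne3$, and $G$ is either of type $\TA_2$, or of type $\GG_2$ with $p\ne2$. Conversely, let $G$ be such a group, not in the list. It is not Cayley by Proposition \ref{prop:notthree} and \S\,\ref{characters}. The group $G\times\G_m$ is Cayley by Propositions \ref{prop:gm} and \ref{prop:torus} and Remark \ref{rem:basic}.
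\end{proof}

\section{Semisimple groups}\label{sec:ss}

We need an obstruction for products that does not rely on resolution of singularities or weak factorization. It comes from an abelian subgroup whose rank equals the dimension. The use of such subgroups in equivariant birational geometry goes back to Reichstein and Youssin \cite{RY}.

\begin{subsec}
Let $F=K(x_1,\dots,x_r)$ be a rational function field, and let $a\in\R^r$. The \emph{monomial valuation} $v^x_a$ of $F$ is defined on polynomials by
\[
v^x_a\Bigl(\sum_n c_nx^n\Bigr)=\min\{\langle a,n\rangle : c_n\ne0\}.
\]
For each $f\in F^\times$ the function $a\mapsto v_a^x(f)$ is continuous. If $a_1,\dots,a_r$ are linearly independent over $\Q$, then distinct monomials have distinct values. In that case $v^x_a$ is the only valuation that is trivial on $K$ and takes the values $a_i$ on the $x_i$.
\end{subsec}

\begin{lemma}\label{lem:val}
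Let $p\ne2$, and let $A=(\Z/2\Z)^r$ act faithfully on $F$ over $K$. Let $x_1,\dots,x_r$ and $y_1,\dots,y_r$ be two systems of $A$-eigenfunctions, each of which generates $F$. Then there is a homeomorphism $\phi\colon\R^r\to\R^r$ such that $v^x_a=v^y_{\phi(a)}$ for all $a$.
\end{lemma}

\begin{proof}
Put $\phi(a)=(v^x_a(y_1),\dots,v^x_a(y_r))$; this map is continuous. Since $A$ acts faithfully, the characters of the $y_i$ form a basis of the character group of $A$.

Assume that the $a_i$ are linearly independent over $\Q$. We claim that the entries of $\phi(a)$ are independent as well. Otherwise there is a monomial $f=y^n$ with $v^x_a(f)=0$ and with $n_1,\dots,n_r$ not all even. Then $f$ is an eigenfunction with a nontrivial character. Write $f=P/P'$ with coprime polynomials $P,P'$ in the $x_i$. They are eigenfunctions with different characters, so they have no monomial in common. Therefore $v^x_a(P)\ne v^x_a(P')$, a contradiction.

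By the claim, $v^x_a=v^y_{\phi(a)}$ for a dense set of $a$. By continuity this holds for all $a$. Exchanging $x$ and $y$ gives a continuous inverse of $\phi$.
\end{proof}

\begin{proposition}\label{prop:product}
Let $K$ be algebraically closed and $p\ne2,3$. Let $G=\GG_2^m\times H$ with $m\ge1$. Assume that $H$ is a product, possibly empty, of groups $\Sp_{2n}$, $\SO_{2n+1}$ and $\SO_{4n}$, $n\ge1$. Then $G$ is not Cayley.
\end{proposition}

\begin{proof}
Let $r$ be the rank of $G$, and let $k$ be the number of irreducible components of its root system. Write $\lt_H$ for the Lie algebra of a maximal torus of $H$, and put $Q=\PP^1\times\PP^1$. The group $H$ is Cayley. If $G$ is Cayley too, then Proposition \ref{prop:torus} and \S\,\ref{model} give a $W$-equivariant identification
\[
F=K(\lt)=K(Q^m\times\lt_H).
\]

Each component of the root system contains as many pairwise orthogonal roots as its rank. The reflections in these roots generate a subgroup $A\simeq(\Z/2\Z)^r$ of $W$. In a factor of type $\GG_2$ this subgroup is $\langle\tau,\iota\rangle$, where $\tau\in\Sym_3$ is a transposition. We describe two systems of $A$-eigenfunctions that generate $F$, and compare their $W$-invariant monomial valuations.

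\emph{The first system.} Let $x_1,\dots,x_r$ be a basis of $\lt^*$ consisting of $A$-eigenvectors. Their characters are distinct. Since $p\ne2,3$, the space $\lt^*$ is a direct sum of $k$ irreducible $W$-modules, and each of them is spanned by some of the $x_i$. A $W$-invariant valuation induces a $W$-stable filtration on each of these modules. Hence $v^x_a$ is $W$-invariant if and only if the weights $a_i$ are constant on each summand. These $a$ form a linear subspace $S\simeq\R^k$ of $\R^r$.

\emph{The second system.} On $\lt_H$ take linear eigencoordinates as above. On each factor $Q$, choose the coordinate $t$ on $\PP^1$ so that $\tau(t)=-t$, and take the eigenfunctions
\[
u=t_1+t_2,\qquad d=t_1-t_2.
\]
Call the resulting system $y_1,\dots,y_r$. Let $S'\subset\R^r$ be the set of $b$ such that $v=v^y_b$ is $W$-invariant. This set is closed.

Let $b\in S'$. As before, $b$ is constant on each of the $k-m$ irreducible summands of $\lt_H^*$. Now consider a factor $Q$. The restriction of $v$ to $K(t_1)$ is $\Sym_3$-invariant. Since $p\ne3$, the group $\Sym_3$ has no fixed point on $\PP^1$, so this restriction is trivial. Thus
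\[
\min\bigl(v(u),v(d)\bigr)=v(t_1)=0.
\]
If $v(u)>0$, then the center of $v$ on $Q$ is the curve $t_1+t_2=0$. This curve is the graph of $\tau$, which is not $\Sym_3$-stable. Hence $v(u)=0$ and $v(d)\ge0$. We have shown that
\[
S'\subset[0,\infty)^m\times\R^{k-m}
\]
inside a $k$-dimensional linear subspace $S''$ of $\R^r$.

By Lemma \ref{lem:val}, the set $S'=\phi(S)$ is homeomorphic to $\R^k$. By invariance of domain it is open in $S''$. It is also closed and nonempty, so $S'=S''$. This contradicts the displayed inclusion, because $m\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(i) The condition is necessary by Proposition \ref{prop:nec} and Theorem \ref{thm:1}. Conversely, if it holds, then every $G_i\times\G_m$ is Cayley by Theorem \ref{thm:1} and Proposition \ref{prop:classical}. By Remark \ref{rem:basic} the group $G\times\prod_iR_{K_i/K}\G_m$ is Cayley. The torus in this product is a rational variety with trivial conjugation action. Hence $G$ is stably Cayley.

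(ii) If $p=3$, then every $G_i$ in (i) is Cayley by Theorem \ref{thm:1} and Proposition \ref{prop:classical}. By Remark \ref{rem:basic}, so is $G$.

(iii) By (ii) we may assume that $p\neq3$, and by inner twisting that $G$ is split. By (i) we have $G=\GG_2^m\times H$, where $H$ is a product of groups $\SL_3$, $\PGL_n$, $\SO_n$ and $\Sp_{2n}$. Each factor of $H$ is Cayley; for $\SL_3$ this uses the assumption on $t^2+t+1$. If $m=0$, we are done. So let $m\ge1$, which forces $p\ne2$.

If $-1\in W$, then $H$ is as in Proposition \ref{prop:product}. Hence $G$ is not Cayley, even over an algebraic closure of $K$.

If $-1\notin W$, then $H$ has a factor $\SL_3$, or $\PGL_n$ with $n\ge3$, or $\SO_{4n+2}$ with $n\ge1$. Let $\lt_1$ be the Lie algebra of a split maximal torus of this factor. Its Weyl group acts faithfully on $\PP(\lt_1)$, so $\lt_1\sim\PP(\lt_1)\times\A^1$ by Lemma \ref{lem:noname}. Therefore $\lt_H\sim\A^1\times Z$ for some variety $Z$ acted on by the Weyl group of $H$. Write $T_2$ for a split maximal torus of $\GG_2$ and $\lt_2$ for its Lie algebra. Applying Proposition \ref{prop:gm} to the $m$ factors in turn, we obtain
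\[
T\sim T_2^m\times\A^1\times Z\sim\lt_2^m\times\A^1\times Z\sim\lt.
\]
By Proposition \ref{prop:torus} the group $G$ is Cayley.
\end{proof}

\begin{thebibliography}{BKLR}

\bibitem[BBT]{BBT} C.~B\"ohning, H.-C.~Graf von Bothmer and Yu.~Tschinkel, \emph{Equivariant birational geometry of cubic fourfolds and derived categories}, preprint, 2023.

\bibitem[B]{B} M.~Borovoi, with an appendix by I.~Dolgachev, \emph{Real reductive Cayley groups of rank 1 and 2}, J. Algebra \textbf{436} (2015), 35--60; arXiv:1212.1065.

\bibitem[BK]{BK} M.~Borovoi and B.~Kunyavski\u\i, \emph{Stably Cayley semisimple groups}, Doc. Math., Extra Volume: Alexander S.~Merkurjev's Sixtieth Birthday (2015), 85--112.

\bibitem[BKLR]{BKLR} M.~Borovoi, B.~Kunyavski\u\i, N.~Lemire and Z.~Reichstein, \emph{Stably Cayley groups in characteristic zero}, Int. Math. Res. Not. 2014, no.~19, 5340--5397; arXiv:1207.1329.

\bibitem[CTZ]{CTZ} I.~Cheltsov, Yu.~Tschinkel and Zh.~Zhang, \emph{Equivariant geometry of the Segre cubic and the Burkhardt quartic}, arXiv:2308.15271.

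\bibitem[FR]{FR} M.~Florence and Z.~Reichstein, \emph{The rationality problem for forms of $\overline M_{0,n}$}, Bull. Lond. Math. Soc. \textbf{50} (2018), 148--158.

\bibitem[HKT]{HKT} B.~Hassett, A.~Kresch and Yu.~Tschinkel, \emph{Symbols and equivariant birational geometry in small dimensions}, in: Rationality of Varieties, Progr. Math. \textbf{342}, Birkh\"auser, 2021, 201--236.

\bibitem[I]{Isk} V.~A.~Iskovskikh, \emph{Two non-conjugate embeddings of $S_3\times\Z_2$ into the Cremona group II}, Adv. Stud. Pure Math. \textbf{50} (2008), 251--267; arXiv:math/0508484.

\bibitem[KT]{KT} A.~Kresch and Yu.~Tschinkel, \emph{Equivariant birational types and Burnside volume}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{23} (2022), 1013--1052.

\bibitem[LPR]{LPR} N.~Lemire, V.~L.~Popov and Z.~Reichstein, \emph{Cayley groups}, J. Amer. Math. Soc. \textbf{19} (2006), 921--967.

\bibitem[L]{Len} H.~W.~Lenstra, Jr., \emph{Rational functions invariant under a finite abelian group}, Invent. Math. \textbf{25} (1974), 299--325.

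\bibitem[RY]{RY} Z.~Reichstein and B.~Youssin, \emph{A birational invariant for algebraic group actions}, Pacific J. Math. \textbf{204} (2002), 223--246.

\end{thebibliography}

\end{document}
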